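# Standard Model vacuum decay at arbitrary non-minimal coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decay exponent $B$ of the electroweak vacuum over the whole range of the Higgs-curvature coupling $\xi$, without expanding in Newton's constant or in the running of the quartic coupling. We prove that $B$ is finite exactly on a bounded interval $\xi_-<\xi<\xi_+$. Outside it the vacuum is absolutely stable, although the potential still takes negative values. In terms of the instability scale $\phi_I$, the critical couplings obey $\xi_+\le 0.8M_{\rm P}^2/\phi_I^2$ and $|\xi_-|\le 2M_{\rm P}^2/\phi_I^2$, and we give lower bounds of the same order. We also prove that $B$ strictly decreases for $\xi\le-1/6$ and strictly increases above $\xi\simeq1/6+4\times10^{-4}$. It decreases for $|\xi|\le1/6$ too, provided the dominant bounce peaks below $1.5M_{\rm P}$. For negative $\xi$ we obtain an asymptotically sharp lower bound with a $\xi^4$ growth regime.

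## I. Introduction

For the measured Higgs and top masses, the Higgs quartic coupling turns negative at a scale $\phi_I$ far below the Planck mass, and the electroweak vacuum is metastable [1]. The dominant bubbles reach nearly Planckian field values. Their action must therefore be computed with gravity [2,3], and it depends on the non-minimal coupling $\xi$.

Rajantie and Stopyra [4] solved this problem numerically. They found that the decay exponent $B(\xi)$ is smallest at $\xi=0.16676$, just above the conformal value, and rises on both sides. Because $\xi$ does not change the sign of the potential, they argued that it leaves the boundary of absolute stability in place. The exception was $\xi>M_{\rm P}^2/\phi_I^2$, where the instability lies beyond a singularity of the field equations. They left open whether gravitational quenching changes this conclusion.

The analytic treatments since then have been perturbative. Salvio et al. [5] showed that the leading correction is proportional to $(1-6\xi)^2$, and Espinosa [6] reached second order. Thin-wall and numerical results exist for other models [7]. At minimal coupling, quenching is well understood [2,8–10], and the tunneling potential method [11,12] shows to all orders that gravity or a higher barrier raises the action [10]. These comparisons do not order different values of $\xi$, which changes the kinetic term, the barrier and the depth of the potential all at once.

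In this paper we construct field redefinitions that make such a comparison possible, and supplement them with an exact formula for the slope of the bounce action. This gives the monotonicity of $B$ analytically. It also settles the question left open in Ref. [4]: quenching occurs for both signs of $\xi$, and it moves the stability boundary.

## II. Bounces and Tunneling Potentials

We set the reduced Planck mass to one and use the action of Ref. [4],

$$
S_E=\int d^4x\sqrt g\left[\tfrac12(\nabla\phi)^2+V-\tfrac12(1-\xi\phi^2)R\right],\qquad V=\tfrac14\lambda(\phi)\phi^4 . \tag{1}
$$

The electroweak scale and the cosmological constant are neglected. The field range is $0\le\phi<\sqrt6$ with $\xi\phi^2<1$. A subscript variable denotes a derivative, and $t=\ln\phi$. We assume the following about the running.

* **(A1)** $\lambda$ is a convex $C^2$ function of $t$. It is positive below $\phi_I$, negative above, and smallest at $\phi_*\ge2\phi_I$. As $\phi\to0$, $\lambda$ and $\lambda_t$ grow at most like a power of $|t|$.
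* **(A2)** The value $\epsilon$ of $\lambda_t/|\lambda|$ at $\phi=\sqrt6$ satisfies $0\le\epsilon\le1/2$.
* **(A3)** $\phi_I<1/10$ and $\int_{\phi_I}^{1/10}|V|\,d\phi>2\int_0^{\phi_I}V\,d\phi$.

We take these as input from the known running [1]. For example, the approximation of Ref. [6],

$$
\lambda=-0.0143+\tfrac12(5.6\times10^{-5})\ln^2(\phi/0.59), \tag{2}
$$

satisfies them with $\epsilon=5.6\times10^{-3}$. We write $b=-\lambda_t(\phi_I)>0$ and $\nu=\lambda_t/4\lambda$. Above $\phi_I$, convexity makes $\nu$ decrease from $+\infty$ to $-\epsilon/4$.

Define

$$
\zeta=6\xi,\quad h=\frac{\phi}{\sqrt6},\quad F=1-\zeta h^2,\quad \eta=\frac h{\sqrt F},\quad E^2=F+\zeta^2h^2=\zeta-(\zeta-1)F .
$$

The Einstein frame Lagrangian is $3(\nabla x)^2+3v-R/2$, where

$$
x=\int_0^h\frac EF\,dh,\qquad v=3\lambda\eta^4 .
$$

Differentiation gives

$$
\frac{v_x}{4v}=\frac{1+\nu F}{hE},\qquad
\partial_\zeta\ln x_h\big|_h=\frac{\eta^2(F+2\zeta)}{2E^2},\qquad
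\partial_\zeta\ln x_\eta\big|_\eta=\frac{(\zeta-1)h^2F}{E^2}. \tag{3}
$$

For the Einstein frame metric $d\chi^2+a^2d\Omega_3^2$, with dots denoting $d/d\chi$, the field equations are

$$
\ddot x+\frac{3\dot a}{a}\dot x=\frac{v_x}2,\qquad \dot a^2=1+a^2s,\qquad \ddot a=-a(2\dot x^2+v),\qquad s\equiv\dot x^2-v . \tag{4}
$$

A bounce is a solution with $a(0)=\dot x(0)=0$ and $\dot a>0$, on which $x$ decreases to zero with $x=O(\chi^{-2})$ and $\dot x=O(\chi^{-3})$. Since $\dot s=-6\dot a\dot x^2/a$, the quantity $s$ is positive and increases with $x$. The tunneling potential is $V_t=-3s$.

Call a curve $s(x)$ on $[0,x_0]$ *admissible* if it is continuous, locally Lipschitz in the interior, and satisfies

$$
s(0)=0,\qquad s+v\ge0,\qquad (s+v)(x_0)=0,\qquad s_x>0,\qquad z\equiv\frac{6\sqrt{s(s+v)}}{s_x}<1 .
$$

Inequalities involving derivatives are understood almost everywhere. In these variables Espinosa's functional [12] is

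$$
S[s]=2\pi^2\int G(z)\,\frac{ds}{s^2},\qquad G(z)=\frac{(1-\sqrt{1-z^2})^2}{\sqrt{1-z^2}} . \tag{5}
$$

The function $G$ is increasing, and $G\ge z^4/4$.

The Euler–Lagrange equation of (5) is equivalent to (4). Each bounce gives an admissible curve with $1-z^2=\dot a^{-2}$, and $S[s]$ equals its action [12]. Following Refs. [10,12], we define the decay exponent by

$$
B(\xi)=\inf_s S[s],
$$

with $B=\infty$ if no admissible curve has finite action. We do not prove that the infimum is attained. Every bounce has action at least $B$, so our lower bounds and non-existence statements apply to all bounces in any case.

## III. Analytic Methods

The first lemma extends the comparison of barriers in Ref. [10] by allowing a field redefinition and a rescaling.

**Lemma 1.** Let $v_1$ and $v_2$ be positive near the origin. Let $m$ be an increasing, locally bi-Lipschitz map from the field range of $v_2$ into that of $v_1$, with $m(0)=0$ and $m_x\le1$. If $c\,v_2(x)\ge v_1(m(x))$ for a constant $c>0$, then $B_2\ge cB_1$.

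*Proof.* Given an admissible $s_2$, put $s_1(m(x))=c\,s_2(x)$. Then $s_1+v_1\le c(s_2+v_2)$, so $s_1+v_1$ has a first positive zero, where we stop the curve. At corresponding points $z_1\le z_2$ and $ds_1/s_1^2=c^{-1}ds_2/s_2^2$. Hence $S[s_1]\le S[s_2]/c$. ∎

The second lemma is the quenching criterion of Refs. [8,10] in the form we need. Call a locally Lipschitz function $W\ge0$ a *subsolution* if

$$
W_x^2\le9(W^2+v). \tag{6}
$$

**Lemma 2.**

(i) If $W$ is a subsolution for all $x\ge x_1$, no admissible curve has $\sqrt{s(x_1)}>W(x_1)$.

(ii) $B=\infty$ if and only if there is a subsolution on the whole field range with $W(0)=0$. One can then choose $W\in C^1$ with $W_x=3\sqrt{W^2+v}$.

(iii) If $\int_0^Xv\,e^{-6x}dx<0$ for some $X$, then $B<\infty$.

*Proof.* (i) The difference $d=\sqrt s-W$ obeys $d_x>3\sqrt{s+v}-3\sqrt{W^2+v}$. Once positive, it keeps increasing. Then $s+v>W^2+v\ge0$, and the curve cannot end.

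(ii) Suppose the subsolution exists. Near the origin $v\ge0$, so $d_x>-3|d|$ with $d(0)=0$. Thus $d>0$ for small $x>0$, and (i) applies.

Conversely, for $\delta>0$ solve

$$
W_x=3\sqrt{\max(W^2+v,0)}+\delta\sqrt x,\qquad W(0)=0 .
$$

Near the origin $W\simeq\frac23\delta x^{3/2}$, so the curve $s=W^2$ has $z=O(x)$ and locally finite action. If $B=\infty$, then $W^2+v$ can have no positive zero. Letting $\delta\to0$, the Arzelà–Ascoli theorem gives the stated solution.

(iii) If $B=\infty$, that solution satisfies $(W^2)_x=6W\sqrt{W^2+v}\le6W^2+3v$. Integration gives $0\le W(X)^2e^{-6X}\le3\int_0^Xve^{-6x}dx$. ∎

When $B=\infty$, the Einstein frame potential therefore has the form

$$
3v=2(dW/d\tilde\phi)^2-3W^2,\qquad\tilde\phi=\sqrt6\,x,
$$

with $W$ and its derivative vanishing at the vacuum. For such potentials the positive energy theorem of Boucher and Townsend [9] holds: complete, asymptotically flat initial data have non-negative mass, which vanishes only in the vacuum. There is then no zero-energy bubble, of any symmetry, within the field range. This is what we mean by *absolute stability*.

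We need one further estimate. For $x\le x_I\equiv x(\phi_I)$, let $I(x)=\int_0^x\sqrt v\,dx$. Since $6\sqrt v\,dx\le z\,ds/\sqrt s$, Hölder's inequality gives

$$
(6I)^4\le\frac{2S[s]}{\pi^2}\,s(x)^3 . \tag{7}
$$

Because $|v|e^{-4x}$ is bounded, $Ce^{2x}$ is a subsolution for large $C$. Lemma 2(i) then bounds $s(x_I)$ from above, and (7) shows that $B>0$.

## IV. Results

Assume (A1)–(A3), and set

$$
\xi_0=\frac1{6(1-3\epsilon/7)} .
$$

For the running (2), $\xi_0=0.16707$.

**Theorem 1 (monotonicity).**

(a) For $\xi\ge\xi_0$, $B$ is non-decreasing, and strictly increasing where finite.

(b) For $\xi\le-1/6$, $B/(1-\xi\phi_I^2)^2$ is non-increasing. In particular, $B$ is strictly decreasing where finite.

(c) For $|\xi|\le1/6$, the action strictly decreases with $\xi$ along every smooth branch of bounces with $\phi(0)\le3/2$. Moreover, $B$ strictly decreases on every interval where it is attained by such bounces. If this holds on all of $[-1/6,1/6]$, every finite local minimum of $B$ lies in $1/6<\xi\le\xi_0$.

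The condition in (c) is a hypothesis, which we do not derive from (A1)–(A3). It agrees with the known Standard Model bounces. Ref. [6] finds $\phi(0)\simeq0.59\,e^{5/6}\simeq1.36$ at the conformal coupling, and smaller values away from it.

**Theorem 2 (quenching).** There are finite couplings $\xi_-<-1/6$ and $\xi_+>\xi_0$ such that $B<\infty$ exactly when $\xi_-<\xi<\xi_+$. The exponent diverges at both ends of this interval, and outside it the vacuum is absolutely stable. The critical couplings satisfy

$$
\xi_+\phi_I^2\le\tfrac45,\qquad|\xi_-|\,\phi_I^2\le2 . \tag{8}
$$

Suppose in addition that $\lambda\le2b[(\phi_I/\phi)^{1/2}-1]$, as is true for (2), and that $\phi_I$ is smaller than a universal constant. Then

$$
\xi_+\phi_I^2>0.70,\qquad|\xi_-|\,\phi_I^2>0.90 . \tag{9}
$$

**Theorem 3 (growth).** For every $\xi<0$, with $y_I=|\xi|\phi_I^2$,

$$
B\ge\frac{9\pi^2e^3\,\xi^2}{b}\;\frac{(1+y_I)\ln^3(1+y_I)}{y_I}. \tag{10}
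$$

The constant is sharp. If $\lambda$ is linear in $t$ below $3\phi_I$, then

$$
B\sim\frac{9\pi^2e^3}{b}\,\xi^4\phi_I^4\qquad\text{as }\ \xi\phi_I\to-\infty,\quad \xi\phi_I^2\to0 . \tag{11}
$$

## V. Discussion

### A. Effect of non-minimal coupling

We first prove Theorem 1(b). Take $\zeta_2<\zeta_1\le-1$ and identify the two theories at equal $h$. Since $h<1$, we have $F+2\zeta\le0$, so (3) gives $m_x\le1$.

The ratio $F_2/F_1$ increases with $h$. Let $c$ be its square at $h_I=\phi_I/\sqrt6$. Then $cv_2/v_1=c(F_1/F_2)^2$ is at least one where $v>0$ and at most one where $v<0$. Thus $cv_2\ge v_1$ everywhere, and Lemma 1 gives (b).

For (a), let $\zeta\ge6\xi_0$. We may assume $\zeta h_I^2<1$, since otherwise $v\ge0$ and $B=\infty$. At fixed $\eta$ we have $\partial_\zeta\ln h=-h^2/2$, and hence

$$
\partial_\zeta v|_\eta=-\tfrac32\lambda_th^2\eta^4,\qquad \partial_\zeta x|_\eta=(\zeta-1)f(h),\qquad f(h)=\int_0^h\frac{h^2}{E}\,dh .
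$$

Identify the theories along the flow

$$
\frac{dx}{d\zeta}=(\zeta-1)\,f\big(\min(h,h_I)\big).
$$

The right side is bounded, vanishes at the origin, and is Lipschitz and non-decreasing in $x$. The flow therefore expands distances, and its inverse $m$ has $m_x\le1$.

For $h\le h_I$ the flow preserves $\eta$, and $dv/d\zeta\ge0$ because $\lambda_t<0$. For $h>h_I$, Eq. (3) gives

$$
\frac{dv}{d\zeta}=|v|\left[2\nu h^2+4(\zeta-1)\big(f(h)-f(h_I)\big)\frac{1+\nu F}{hE}\right].
$$

Since $E$ increases with $h$, we have $f(h)-f(h_I)\ge(h^3-h_I^3)/3E$. Also, $\nu\ge-\epsilon/4$ and $1-1/\zeta\ge3\epsilon/7$ imply

$$
\zeta(1+\nu F)-E^2=F(\zeta\nu+\zeta-1)\ge0 .
$$

It follows that

$$
\frac{dv}{d\zeta}\ge2|v|h^2\left[\nu+\frac23\Big(1-\frac1\zeta\Big)\Big(1-\frac{h_I^3}{h^3}\Big)\right]. \tag{12}
$$

Below $\phi_*$ both terms in the bracket are non-negative, and $\nu\to\infty$ at $\phi_I$. Above $\phi_*$ the bracket is at least $-\epsilon/4+\frac7{12}(1-1/\zeta)$, which is non-negative and vanishes only at $\xi_0$. Thus $v$ never decreases along the flow, and $B$ is non-decreasing.

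On a compact interval of couplings above $\xi_0$, (12) gives $dv/d\zeta\ge\kappa|v|$ in the negative region, for some $\kappa>0$. Then $e^{\kappa\zeta}v$ is non-decreasing along every flow line. Lemma 1 with $c=e^{\kappa(\zeta_2-\zeta_1)}>1$ completes the proof of (a). ∎

### B. Back-reaction for $|\xi|\le1/6$

To prove Theorem 1(c), we measure the back-reaction of a bounce by

$$
p=\frac{\dot a-1}{a|\dot x|},\qquad\text{so that}\qquad p^2\Big(1+\frac vs\Big)=\frac{\dot a-1}{\dot a+1}. \tag{13}
$$

We compare it with

$$
\alpha=\frac{\zeta h}{E},\qquad\gamma=\frac{2-\zeta h^2}{hE}.
$$

These satisfy $(\ln\eta^2)_x=\alpha+\gamma$ and $\partial_\zeta\ln x_h|_h=\eta^2(1+\alpha\gamma)/2$.

**The slope.** Vary $\zeta$ while holding $sF^2$ fixed as a function of $h$. This preserves the sign and the zero of $s+v$. It gives

$$
\partial_\zeta\ln s=2\eta^2,\qquad\partial_\zeta\ln s_h=2\eta^2\left[1+(\alpha+\gamma)s/s_x\right].
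$$

On the bounce,

$$
zG_z\frac{|ds|}{s^2}=6a^3\dot x^2d\chi,\qquad G=\frac{zG_z}{(1+\dot a)^2},\qquad\frac s{s_x}=\frac{p(1+\dot a)}{6\dot a}.
$$

Differentiating (5) therefore yields

$$
\partial_\zeta S=12\pi^2\int a^3\dot x^2\eta^2\left[\frac{1+\alpha\gamma}2-\frac2{(1+\dot a)^2}-\frac{(\alpha+\gamma)p(\dot a+2)}{3(1+\dot a)}\right]d\chi .
$$

Equation (4) implies

$$
\frac d{d\chi}\left[-\frac{\eta^2a^2(\dot a-1)^2}{6(1+\dot a)}\right]=a^3\dot x^2\eta^2\left[\frac{1-p^2}2-\frac2{(1+\dot a)^2}+\frac{(\alpha+\gamma)p(\dot a-1)}{6(1+\dot a)}\right],
$$

and this integrates to zero. Subtracting it, we find that the integrand factorizes:

$$
\partial_\zeta S=6\pi^2\int_0^\infty a^3\dot x^2\eta^2\,(p-\alpha)(p-\gamma)\,d\chi . \tag{14}
$$

Since $S$ is stationary at a bounce, (14) is also the derivative of the action along any smooth branch. We now show that

$$
\alpha\le\tanh x\le p<1<\gamma . \tag{15}
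$$

**The outer inequalities.** For $\zeta\le1$ we have $\zeta\le E^2$, so $(\operatorname{artanh}\alpha)_h=\zeta/EF\le x_h$. At the other end, $\gamma^2-1=(4-h^2)F/(hE)^2>0$.

**The lower bound on $p$.** Let $\Theta=\partial_t\ln(\sinh x/\eta)=(hE\coth x-1)/F$. It vanishes for $\zeta=1$. Otherwise $\Theta\simeq(1-\zeta)^2h^2/3$ at small $h$, and differentiation gives

$$
E^2\Theta_t=(1-\zeta)^2h^2-\Theta-E^2\Theta^2 .
$$

At a first zero of $\Theta_t$, a further derivative would give $E^2\Theta_{tt}=2(\Theta+\Theta^2)>0$, which is impossible. So $\Theta$ is non-negative and non-decreasing.

Now put $\Lambda=v/\sinh^4x$. Its derivative $\Lambda_t$ has the sign of $\lambda_t-4\lambda\Theta=4\lambda(\nu-\Theta)$. This is negative up to $\phi_I$, and above $\phi_I$ the factor $\nu-\Theta$ decreases. Hence $\Lambda_x$ changes sign at most once, from negative to positive.

Define $\Omega>0$ by $\dot\Omega/\Omega=(1-\dot a)/a=p\dot x$, with $\Omega\to1$ at infinity. From (4),

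$$
\ddot\Omega+\frac{3\dot a}a\dot\Omega=(\dot x^2+2v)\,\Omega . \tag{16}
$$

The Wronskian of $\Omega$ and $\cosh x$, and its derivative, are

$$
Q=a^3\Omega\,|\dot x|\cosh x\,(p-\tanh x),\qquad\dot Q=\tfrac12a^3\Omega\sinh^5\!x\;\Lambda_x . \tag{17}
$$

The function $Q$ vanishes at $\chi=0$ and at infinity, and it first increases and then decreases. So $p\ge\tanh x$, with strict inequality at large $\chi$.

**The upper bound on $p$.** Where $v\ge0$, (13) gives $p<1$. Where $v<0$ we use $h^2\le3/8$ and $|\zeta|\le1$. These give $hE\le\sqrt{21/32}$ and $1+\nu F\ge53/64$, so (3) implies

$$
0<4v/v_x<p_0\equiv0.99 .
$$

At the center of the bounce $p=4v/v_x<p_0$. Equation (16) can be written as

$$
(p_x+p^2-1)\,\dot x^2=2v-\tfrac12pv_x .
$$

Thus $p_x>0$ wherever $p=p_0$ and $v<0$. Since $x$ decreases outwards, $p$ cannot reach $p_0$ in this region. This proves (15), so (14) is strictly negative.

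**From bounces to the infimum.** Equation (13) gives $\dot a\le(1+p_0^2)/(1-p_0^2)$ where $v<0$. The bound persists further out, where $\ddot a<0$. Hence $z$ stays uniformly below one. Also $s/s_x\le1/3$.

The deformation above therefore changes $\ln S$ by $O(\delta\zeta)$, with a constant that does not depend on the bounce. On an interval where such bounces attain $B$, it follows that $B$ is locally Lipschitz. By (14), its upper right derivative is negative at every point of the interval, including $\xi=1/6$ if present. Together with (a) and (b), this proves (c). ∎

### C. Quenching of the decay

Let $y=|\zeta|h^2$, $L=\ln(y_I/y)$ and $\bar x=\frac12|\ln F|$. Since $E\ge|\zeta|h$, we have $d\bar x/dx\le1$. Convexity gives $\lambda\ge bL/2$, so

$$
v\ge\bar v\equiv\frac{3b}{2\zeta^2}\,\frac{y^2}{F^2}\,L . \tag{18}
$$

By Lemmas 1 and 2, the bounds (8) follow if $\bar v(\bar x)$ has a subsolution vanishing at the origin. Since $L$ increases with $y_I$, it suffices to treat $y_I=4/5$ for $\xi>0$ and $y_I=2$ for $\xi<0$. After rescaling $W$, condition (6) reads

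$$
\tfrac49F^2W_y^2-W^2\le y^2L/F^2 . \tag{19}
$$

**Positive $\xi$.** Here $F=1-y$. With $W=\frac32PF^{-3/2}$, (19) becomes

$$
(1-y)P_y^2+3PP_y\le y^2L . \tag{20}
$$

For $r=y/y_I\le1$, take $P=\frac{\sqrt3}4y^2(1-r^2/2)$. The left side of (20) is then

$$
\tfrac38y^2(1-r^2)\left[2(1-r^2)+\tfrac45r(1+r^2/2)\right].
$$

As $L\ge(1-r^2)/(1+r^2)$, it is enough to show that

$$
4+1.6r+2.4r^3+0.8r^5-4r^4\le16/3 .
$$

This follows from $r^5\le r^4$, $\;1.6r-0.8r^4<1$ and $2.4(r^3-r^4)<1/3$.

For $u=y-y_I\in[0,1/5)$, take $P^2=\frac{12}{25}(\frac1{25}-u^2)$. This joins continuously at $P^2=0.0192$. The left side of (20) is

$$
\frac{12}{25}\left[\frac{u^2}{1/5+u}-3u\right]\le-\frac65u .
$$

The function $y^2|L|$ is convex here, so $y^2L\ge-5u\ln(5/4)\ge-6u/5$. Thus (20) holds throughout.

**Negative $\xi$.** Here $F=1+y$. For $y\le2$, take $W=\frac{3\sqrt3}4(y/F)^2$. Then (19) reduces to

$$
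g(y)\equiv\frac{3-27y^2/16}{(1+y)^2}+\ln y\le\ln2 .
$$

This is clear for $4/3\le y\le2$. The derivative $g_y$ has the sign of $1-3y-\frac38y^2+y^3$, whose only zero in $(0,4/3)$ lies between $0.3$ and $1/3$. At that maximum, $g<3/1.69-\ln3<\ln2$.

For $y\ge2$, take $W^2=(y/F)^2(\frac34+|L|)$. This joins continuously at $W^2=1/3$. Now (19) reduces to

$$
\frac{1+(\frac54+|L|)e^{-|L|}}{\sqrt{\frac34+|L|}}\le\frac{3\sqrt3}2 .
$$

Equality holds at $L=0$, and the left side decreases with $|L|$. We have shown that $B=\infty$ whenever $\xi\phi_I^2\ge4/5$ or $\xi\phi_I^2\le-2$.

**The interval.** We have $ve^{-6x}dx\propto Ve^{-6x}EF^{-3}d\phi$. For $-1\le\zeta\le2$ and $\phi\le1/10$, the weight $e^{-6x}EF^{-3}$ varies by less than a factor of two. By (A3) and Lemma 2(iii), $B$ is finite on this range of couplings, which contains $[-1/6,\xi_0]$.

Theorem 1(a,b) now shows that the set where $B<\infty$ is an interval. Its complement is closed, since the solutions in Lemma 2(ii) have locally uniformly convergent subsequences when the couplings converge.

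**Lower bounds.** Send $\phi_I\to0$ at fixed $y_I$. Then

$$
x_y=\frac1{2F}\sqrt{1+\frac F{|\zeta|y}}\to\frac1{2F},\qquad x\ge\bar x,\qquad x\to\bar x .
$$

Insert the assumed upper bound on $\lambda$ in Lemma 2(iii). By dominated convergence, the criterion for decay becomes

$$
\int_0^1y^2\Big[(y_I/y)^{1/4}-1\Big]dy<0\quad(\xi>0),\qquad
\int_0^\infty\frac{y^2\big[(y_I/y)^{1/4}-1\big]}{(1+y)^6}\,dy<0\quad(\xi<0).
$$

The first holds for $y_I<(11/12)^4=0.706\ldots$ and the second for $y_I<\big[4/(\Gamma(\frac{11}4)\Gamma(\frac{13}4))\big]^4=0.905\ldots$. This proves (9).

**Divergence.** Suppose $\xi_n\to\xi_\pm$ and there are admissible curves $s_n$ of bounded action. Let $W$ be the solution of Lemma 2(ii) at $\xi_\pm$. For $x\le x_I$ it obeys $W\le3e^{3x}I$, whereas (7) gives $\sqrt{s_n}\ge{\rm const}\times I_n^{2/3}$. Hence there are a small $x_1$ and a $\delta>0$ with $\sqrt{s_n(x_1)}>W(x_1)+\delta$ for all large $n$.

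Put $D=\delta\max(1,e^{2(x-x_I)})$. Using $W\ge W_x/3$ where $v\le0$, we find

$$
(W+D)^2+v-\tfrac19(W_x+D_x)^2\ge\tfrac59D^2 .
$$

Moreover, $(v_n-v)e^{-4x}\to0$ uniformly, because $x-\bar x=\int_0^hdh/(E+|\zeta|h)$ is continuous in $(h,\zeta)$ up to the end of the field range. So $W+D$ is a subsolution for $v_n$ when $n$ is large, contradicting Lemma 2(i). This completes the proof of Theorem 2. ∎

### D. Growth of the decay exponent

For $\xi<0$, the function

$$
\omega(\bar x)=\frac{d\ln y}{d\ln\bar x}=\frac{2\bar x}{1-e^{-2\bar x}}
$$

is increasing, and $y/F=2\bar x/\omega$. On both sides of $\bar x_I$ we therefore have $L\ge\omega(\bar x)\ln(\bar x_I/\bar x)$. Equation (18) gives

$$
v\ge\frac{6b}{\zeta^2\omega(\bar x)}\bar x^2\ln\frac{\bar x_I}{\bar x}\ge6\bar b\,\bar x^2\ln\frac{\bar x_I}{\bar x},\qquad\bar b=\frac b{\zeta^2\omega(\bar x_I)} .
$$

Apply Lemma 1, and then replace $G$ by its lower bound $z^4/4$. The result is the flat space tunneling functional, whose absolute minimum is the least flat space bounce action [11]. For this logarithmic potential, the least action bounce is the Gaussian [13]

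$$
\bar x=e^{3/2}\bar x_I\,e^{-3\bar b\chi^2/2},\qquad s=9\bar b\,\bar x^2,\qquad S=\pi^2e^3\bar x_I^2/\bar b .
$$

Substituting $\bar x_I=\frac12\ln(1+y_I)$ gives (10).

For the matching upper bound, set $w=\bar x/\bar x_I$ and use the trial curve $s=9\bar b\bar x_I^2(w^2+\delta w^{3/2})$. For small $\delta$ it ends near $\phi=e^{3/4}\phi_I<3\phi_I$. In the limit (11), $z\to0$ uniformly and $v$ approaches the logarithmic potential.

The action density contains the factor $(dx/d\bar x)^4\simeq[1+1/(\zeta^2h_I^2w)]^2$, which tends to one. At fixed $\delta$, the rescaled density is bounded by a multiple of $w^{-1/2}$. Dominated convergence, followed by $\delta\to0$, gives the Gaussian action. This proves Theorem 3. ∎

### E. Position of the minimum under $\xi$ variation

The displacement of the minimum from $1/6$ depends on how the running coupling is inserted in (1). Suppose $\lambda$ is evaluated at $\phi/\sqrt F$, the other prescription common in Higgs inflation [14], with field range $F>0$. Then $v$ is a fixed function of $\eta$.

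By the last identity in (3), $x_\eta$ increases as $\zeta$ moves away from one, and the range of $\eta$ does not grow. Lemma 1, applied at equal $\eta$, shows that $B$ is non-increasing for $\xi\le1/6$ and non-decreasing for $\xi\ge1/6$. In this prescription $\xi=1/6$ is an exact global minimum for any running with a barrier, and no hypothesis on the bounce is needed.

For the prescription (1), Eq. (14) gives a leading-order estimate of the displacement. We use it only as a check. For small $x$ and $\zeta$ near one, (14) vanishes when $\int a^3\dot x^2x(p-\zeta x)\,d\chi=0$, and (17) gives $\dot Q\simeq\frac32a^3\lambda_tx^4$. Let $\langle\cdot\rangle_n$ denote the average over the constant-$\lambda$ bounce with weight $x^n$. Integrating by parts, and using $\int\dot Q\,d\chi=0$, we find

$$
\zeta-1\simeq\frac{3\langle\lambda_t\rangle_6}{8|\lambda|},\qquad\langle\lambda_t\rangle_4=0 .
$$

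Since $\langle\ln(x/x_0)\rangle_n=-\frac1{n-2}-\frac1{n-1}$, this gives

$$
\xi_{\min}-\frac16\simeq\frac{23}{960}\frac{\lambda_{tt}}{|\lambda|}=9.4\times10^{-5}
$$

for the running (2). Ref. [4] found $9.3\times10^{-5}$ numerically, with a somewhat different effective coupling.

### F. Comparison to previous results

Theorem 1 establishes the trend seen in Ref. [4], and the numerical minimum $0.16676$ lies in the window $(1/6,\,0.16707]$.

Theorem 2 changes the conclusion drawn there about stability. For positive $\xi$, the decay stops while the negative part of the potential is still inside the field range. For negative $\xi$ there is no singularity at all, yet the decay also stops. The stability boundary in the plane of Higgs and top masses therefore depends on $\xi$, and it lies where $\phi_I$ is of order $M_{\rm P}/\sqrt{|\xi|}$.

The expansions of Refs. [5,6] start from the scale-invariant bounce. They cannot reach the regime (11), where the profile is Gaussian, or the quenching beyond it.

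For $\phi_I=10^{11}$ GeV, (8) guarantees stability when $\xi\ge4.8\times10^{14}$ or $\xi\le-1.2\times10^{15}$. These thresholds are below the collider bound $|\xi|<2.6\times10^{15}$ [15]. At such couplings, however, the theory is strongly coupled at energies of order $M_{\rm P}/|\xi|$ [16], and an ultraviolet completion may change the potential. Our results concern the action (1) as it stands.

## VI. Conclusion

For a convex running coupling, the electroweak vacuum decays only within a bounded interval of $\xi$. The endpoints are of order $M_{\rm P}^2/\phi_I^2$, and they obey explicit bounds that are insensitive to the details of the running. The decay exponent grows strictly as $\xi$ falls below $-1/6$ or rises above $\xi_0$, and it diverges at the endpoints. Beyond them a positive energy theorem protects the vacuum.

For $|\xi|\le1/6$ we proved that the slope is negative on every bounce with $\phi(0)\le1.5M_{\rm P}$. It remains to show from the running alone that such a bounce always attains the infimum, and that the minimum in $(1/6,\xi_0]$ is unique. The running of $\xi$ and the functional determinant have not been included.
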